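\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\large\bf The instability of the standard constraint damping\\ for the Einstein equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We study the constraint damping of Gundlach, Calabrese, Hinder and Mart\'{\i}n-Garc\'{\i}a, which is used in the Z4 and generalized harmonic formulations of numerical relativity. It was designed to make the constraint surface an attractor. We show that, for the standard value $\rho=0$ of its trace parameter, it fails to do so near every Kerr black hole, and near every stationary asymptotically flat spacetime of nonzero mass, whatever the damping constant $\kappa>0$. The cause is the \textit{acceleration} of the damping vector field, which destroys the dissipative structure of the flat equations. Generic rapidly decreasing violations of the constraints grow at least like $\exp(ct^{1/9})$ along a sequence of times in the linear theory, and the full nonlinear system is unstable as well. On an arbitrary spacetime, violations are amplified by a factor $\exp(c\kappa^{1/6})$ as $\kappa\to\infty$ near any point where the acceleration does not vanish. For $-1<\rho<0$, in contrast, we obtain bounds uniform in $\kappa$, and decay in weak gravitational fields.
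\end{abstract}

\section{Introduction}
Consider a four-dimensional spacetime with a metric $g$ of signature $(-,+,+,+)$ and a future-directed timelike vector field $n$. The Einstein vacuum equations with constraint damping are (see \cite{GCHM})
\begin{equation}\label{Z4}
\mathrm{Ric}_{\mu\nu}+\nabla_\mu Z_\nu+\nabla_\nu Z_\mu
-\kappa\big[n_\mu Z_\nu+n_\nu Z_\mu-(1+\rho)g_{\mu\nu}\,g(n,Z)\big]=0,
\end{equation}
where $\kappa>0$ and $\rho$ are constants, and the vector field $Z$ measures the violation of the constraints. One usually writes
$$g=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$$
and takes for $n$ the unit normal of the slices $\{t=\mathrm{const}\}$. The initial data are then
\begin{equation}\label{data}
(\alpha,\beta,\gamma,K,Z)|_{t=0},
\end{equation}
where $K$ is the second fundamental form. They are not required to satisfy the Hamiltonian and momentum constraints.

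In the Z4 formulation \cite{BLPZ}, $Z$ is an independent unknown, and gauge conditions for $\alpha$ and $\beta$ are added. In the generalized harmonic formulation,
\begin{equation}\label{GH}
Z_\mu=-\tfrac12\big(H_\mu+g_{\mu\nu}g^{\mu'\nu'}\Gamma^\nu_{\mu'\nu'}\big)
\end{equation}
with given source functions $H_\mu$, and (\ref{Z4}) is a system of quasilinear wave equations for $g$. In both cases the contracted Bianchi identity gives the constraint propagation equation
\begin{equation}\label{CP}
\nabla^\mu\nabla_\mu Z_\nu+\mathrm{Ric}_{\mu\nu}Z^\mu
-\kappa\nabla^\mu\big[n_\mu Z_\nu+n_\nu Z_\mu+\rho\, g_{\mu\nu}\,g(n,Z)\big]=0 .
\end{equation}
For given $g$ and $n$, this equation is linear in $Z$.

A numerical solution never satisfies the constraints exactly. The terms containing $\kappa$ are meant to drive it back to the constraint surface $Z\equiv0$, and the basic question is whether small violations do decay. The value $\rho=0$ was adopted in \cite{GCHM} and is the usual one in computations. We call it the standard damping.

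\subsection{Known results}
Brodbeck, Frittelli, H\"ubner and Reula \cite{BFHR} proposed to extend the Einstein equations so that the constraint surface becomes an attractor, and verified this for their system after linearization at Minkowski space. Gundlach, Calabrese, Hinder and Mart\'{\i}n-Garc\'{\i}a \cite{GCHM} introduced (\ref{Z4}) and showed that, for $\rho=0$, all nonconstant Fourier modes of (\ref{CP}) on Minkowski space are damped. They posed the question of growth or decay on a general vacuum background and treated it in the high-frequency approximation. They expected sufficiently small violations to remain under control when $\kappa$ is sufficiently large. Friedrich \cite{F} examined the nonlinearity hidden in the undamped propagation equation.

The damping terms were an essential part of Pretorius' evolution of binary black holes \cite{P}. They have been used since in generalized harmonic codes \cite{LSKOR} and in conformal versions of Z4 \cite{ABBRP,WBH}; see also the survey \cite{ST}. Numerical experience is not uniformly favourable. Weyhausen, Bernuzzi and Hilditch \cite{WBH} evolved a single black hole with a variant of (\ref{Z4}) and $\rho=0$, and observed growing violations when $\kappa$ was too large. Instabilities of the covariant system with constant $\kappa$ on black hole spacetimes are reported in \cite{ABBRP,AKR}.

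The closest rigorous results are positive ones. Hintz and Vasy \cite{HV} proved constraint damping with a large parameter on Schwarzschild--de Sitter spacetimes, and Hintz, Petersen and Vasy \cite{HPV} extended it to all subextremal Kerr--de Sitter spacetimes. Recently, Hintz \cite{H1} treated subextremal Kerr spacetimes, as a step in his proof of their nonlinear stability \cite{H2}. These works use specially designed damping fields, which in \cite{H1} decay like $1/|x|$, and a small \textit{negative} value of $\rho$. The degenerate case $\rho=0$ is left open in \cite[Sect.~2.1]{HPV}, and it is noted in \cite{H1}, on numerical evidence, that the condition on indicial roots needed there fails for $\rho=0$. As far as we know, it has not been decided whether the standard damping is stable on any black hole background. We answer this question in the negative for all Kerr black holes.

\subsection{Reformulation and main results}
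Let $m$ be the Minkowski metric. Put $f=(-g(n,n))^{1/2}$ and $e_0=n/f$, and let $e_0,e_1,e_2,e_3$ be the orthonormal frame obtained from $e_0,\partial_1,\partial_2,\partial_3$ by the Gram--Schmidt process. We write
$$Z=\theta e_0+X^ie_i,\qquad a=\nabla_{e_0}e_0=a^ie_i .$$
Thus $a$ is the acceleration of the observers moving along $n$. If $n$ is the unit normal, $a$ is the spatial gradient of $\log\alpha$. In estimates, $Z$ stands for the components $(\theta,X)$ and $\partial Z$ for their derivatives in $(t,x)$.

For $g=m$ and $n=\partial_t$, equation (\ref{CP}) becomes
\begin{equation}\label{flat}
\left\{\begin{array}{l}
\theta_{tt}-\Delta\theta+\kappa\big((2+\rho)\theta_t+\dv X\big)=0,\\[1mm]
X_{tt}-\Delta X+\kappa\big(X_t-\rho\nabla\theta\big)=0 .
\end{array}\right.
\end{equation}
Let $\rho=0$. The modes $e^{st+i\xi\cdot x}$ then satisfy $\re s\le-c|\xi|^2/(1+|\xi|^2)$, as for the dissipative systems of \cite{SK}. However, the system is triangular, and it is very sensitive to a feedback of $\theta$ on $X$. On a curved background there is such a feedback: the second equation acquires the term $2\kappa a\theta$. If we keep this term and freeze $a$, the dispersion relation of the coupled modes is
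\begin{equation}\label{disp}
(s^2+2\kappa s+|\xi|^2)(s^2+\kappa s+|\xi|^2)=2i\kappa^2\,\xi\cdot a .
\end{equation}
For $0<|a|\ll\kappa$ it has unstable roots with
\begin{equation}\label{scales}
|\xi|\approx(\kappa^2|a|)^{1/3},\qquad \re s\approx(\kappa|a|^2)^{1/3}.
\end{equation}

\begin{rem}
At distance $R$ from a mass $M$ one has $|a|\approx|M|R^{-2}$. The unstable wavelength is then of order $R^{2/3}$, which is much shorter than both $R$ and the radius of curvature. The instability is therefore a local phenomenon, but it is lost if all derivatives of the background are discarded when the coefficients are frozen.
\end{rem}

The main difficulty in justifying (\ref{scales}) is that the growth is slow. One $e$-folding takes a time of order $R^{4/3}$, during which light travels to the black hole and back many times. Finite speed of propagation does not localize the problem, and the usual hyperbolic energy estimate loses far more than the expected gain. We rescale (\ref{CP}) to a singular perturbation of a parabolic system. We compare the two in $H^{-2}$, recover the lost derivatives from a Lyapunov functional, and localize with exponential weights. The argument uses only bounds on two derivatives of $g$ and $n$, so it also applies to the unknown metric in (\ref{Z4}).

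We say that $(g,n)$ has a \textit{stationary end of mass $M$} if, in a region $\{t\ge0,\ |x|\ge R_0\}$, the components of $g$ and $n$ are smooth, independent of $t$, and satisfy
\begin{equation}\label{AF}
\begin{gathered}
|\partial^j(g-m)|+|\partial^j(n-\partial_t)|\le C_j|x|^{-1-j}\quad(j\ge0),\\
\big|\partial\big(g_{00}-2M|x|^{-1}\big)\big|\le C|x|^{-3}.
\end{gathered}
\end{equation}
To have a Cauchy problem, we suppose that this region lies in a smooth globally hyperbolic spacetime, with a spacelike Cauchy surface containing $\{t=0,\ |x|\ge R_0\}$. Nothing else is assumed about the interior. The exterior of a Kerr black hole has such an end in Boyer--Lindquist, Kerr--Schild or harmonic coordinates, when $n$ is the unit normal or equals $\partial_t$ for large $|x|$. For $M\neq0$ we set
$$x_R=(R\operatorname{sgn}M,0,0),\qquad B_R=\{|x-x_R|\le R/2\},\qquad \mathcal{Q}_R=[0,R^{3/2}]\times B_R .$$
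Let $\mathcal{S}_0$ be the Fr\'echet space of Schwartz data $(Z,\partial_tZ)|_{t=0}$ supported in $\{|x|\ge2R_0\}$.

\begin{thm}\label{thm1}
Let $\rho=0$, $\kappa>0$, and let $(g,n)$ have a stationary end of mass $M\ne0$. There is $c>0$ with the following properties.
\begin{itemize}
\item[(i)] For every large $R$ there are smooth data supported in $B_R$, with $C^j$ norm at most $C_je^{-cR^{1/6}}$ for every $j$, such that the solution of (\ref{CP}) satisfies
\begin{equation}\label{grow}
\sup_{0\le t\le R^{3/2}}\|(Z,\partial Z)(t)\|_{L^2(B_R)}\ge e^{cR^{1/6}} .
\end{equation}
\item[(ii)] For all data in a residual subset of $\mathcal{S}_0$, the solution of (\ref{CP}) satisfies
\begin{equation}\label{generic}
\limsup_{t\to\infty}\,e^{-ct^{1/9}}\|(Z,\partial Z)(t)\|_{L^2(|x|\ge2R_0)}=\infty .
\end{equation}
\end{itemize}
\end{thm}

The second theorem concerns the nonlinear system. It does not depend on the gauge conditions.

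\begin{thm}\label{thm2}
Let $\rho=0$, $\kappa>0$, and let $n$ in (\ref{Z4}) be the unit normal. Let $\bar g$ be a vacuum metric which, with its unit normal, has a stationary end of mass $M\ne0$. There is $c>0$ such that, for every large $R$, there are smooth data (\ref{data}) with the following properties. They agree with the data of $(\bar g,0)$ outside $B_R$, and differ from them by at most $C_je^{-cR^{1/6}}$ in $C^j$, for every $j$. Every smooth solution $(g,Z)$ of (\ref{Z4}) on $\mathcal{Q}_R$ with these data satisfies either (\ref{grow}) or
\begin{equation}\label{leave}
\max_{0\le j\le2}\ \sup_{\mathcal{Q}_R}|\partial^j(g-\bar g)|>R^{-3}.
\end{equation}
\end{thm}

\begin{cor}\label{cor1}
In the situation of Theorem \ref{thm2}, consider the generalized harmonic system (\ref{Z4}), (\ref{GH}), with the source functions for which $Z=0$ when $g=\bar g$. For every large $R$ there is a perturbation of $(\bar g,\partial_t\bar g)|_{t=0}$, supported in $B_R$ and of size at most $C_je^{-cR^{1/6}}$ in each $C^j$, for which the solution either fails to exist smoothly throughout $\mathcal{Q}_R$ or satisfies (\ref{leave}).
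\end{cor}

\begin{rem}
In other words, unless the solution breaks down, a perturbation of size $\delta$ reaches the size $c|\log\delta|^{-18}$ within a time $C|\log\delta|^{9}$. This excludes every H\"older stability estimate with constants growing polynomially in time, however many derivatives and polynomial weights are imposed on the data.
\end{rem}

Increasing $\kappa$ does not help. The next result is local, and holds on any spacetime. Given a point $p$ and a spacelike hypersurface $\Sigma$ through $p$ orthogonal to $n(p)$, we absorb $f(p)$ into $\kappa$ and choose coordinates centred at $p$ such that $\Sigma=\{t=0\}$, $n=\partial_t$ and $g(p)=m$.

\begin{thm}\label{thm3}
Let $\rho=0$, let $g$ and $n$ be smooth near $p$, and suppose that $a(p)\neq0$. There is $c>0$ such that, for every large $\kappa$, equation (\ref{CP}) has a smooth solution in a fixed neighbourhood of $p$ with
\begin{equation}\label{growk}
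\sup_{0\le t\le\kappa^{-1/6}}\|(Z,\partial Z)(t)\|_{L^2(|x|\le\kappa^{-1/2})}\ge e^{c\kappa^{1/6}},
\end{equation}
whose data are supported in $\{|x|\le\kappa^{-1/2}\}$ and have $C^j$ norm at most $C_je^{-c\kappa^{1/6}}$ for every $j$.
\end{thm}

The last theorem shows that the value $\rho=0$ is responsible for these instabilities. Set
$$\mathcal{N}_\kappa(t)=\|\partial Z(t)\|^2_{L^2(\R^3)}+\kappa^2\|Z(t)\|^2_{L^2(\R^3)}.$$

\begin{thm}\label{thm4}
Let $-1<\rho<0$. Let $g$ be a smooth metric on $[0,\infty)\times\R^3$ such that $\alpha^{\pm1}$, $\beta$, $\gamma^{\pm1}$, $\partial g$ and $\partial^2g$ are bounded, and let $n$ be the unit normal. Let $Z$ solve (\ref{CP}) with smooth compactly supported data.
\begin{itemize}
\item[(i)] For $\kappa\ge1$ one has $\mathcal{N}_\kappa(t)\le Ce^{Ct}\mathcal{N}_\kappa(0)$, with $C$ independent of $\kappa$.
\item[(ii)] Fix $\kappa>0$. If $|\partial g|+|\partial^2g|\le\delta_0(1+|x|)^{-2}$ with $\delta_0$ sufficiently small, then
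$$\mathcal{N}_\kappa(t)+\int_0^t\|\partial Z(t')\|_{L^2}^2\,dt'\le C\mathcal{N}_\kappa(0),
\qquad\lim_{t\to\infty}\|\partial Z(t)\|_{L^2}=0 .$$
\end{itemize}
\end{thm}

\begin{rem}
The metric $-(1+2\Phi)dt^2+(1-2\Phi)|dx|^2$, with $\Phi=-M(1+|x|^2)^{-1/2}$ and $M\ne0$ small, satisfies the geometric hypotheses of both Theorem \ref{thm1} and Theorem \ref{thm4}(ii). Positive values of $\rho$ are unstable already in flat space, although the whole range $\rho>-1$ is stated to be damped in \cite{GCHM,ST}. Indeed, the longitudinal modes of (\ref{flat}) satisfy
$$(s^2+(2+\rho)\kappa s+|\xi|^2)(s^2+\kappa s+|\xi|^2)-\rho\kappa^2|\xi|^2=0 .$$
If $0<|\xi|^2<\rho\kappa^2$, the left side is negative at $s=0$, so there is a root $s>0$.
\end{rem}

\begin{rem}
We do not claim that the exponents $1/6$ and $1/9$ are optimal. We do not construct exponentially growing modes, so the question of mode stability for $\rho=0$ raised in \cite{HPV} is not decided here. Theorems \ref{thm1}--\ref{thm2} use that the domain is unbounded and that the damping does not decay at infinity. Theorem \ref{thm3} uses neither.
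\end{rem}

In Sect.~\ref{sec2} we write the equations in the orthonormal frame. Sect.~\ref{sec3} contains the Fourier analysis of the parabolic model. In Sect.~\ref{sec4} we prove a local growth estimate for its singular perturbations, from which the instability results are deduced in Sect.~\ref{sec5}. Theorem \ref{thm4} is proved in Sect.~\ref{sec6}. A few classical facts are listed in the Appendix.

\section{Preliminary}\label{sec2}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and repeated indices are summed. We put $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. An expression $O(d)Z$ is a linear combination of the components of $Z$ with smooth coefficients bounded by $Cd$. Define
$$d_1=|\partial g|+|\partial n|,\qquad d_2=|\partial^2g|+|\partial^2n|+d_1^2 .$$
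In this section the values of $(g,n)$ lie in a fixed compact set of pairs with $g$ Lorentzian, $n$ timelike and $n^0>0$. The constants depend only on this set and on $\rho$.

\begin{lem}\label{lemframe}
Equation (\ref{CP}) has the form
\begin{equation}\label{frame}
\left\{\begin{array}{l}
-g^{\mu\nu}\partial_\mu\partial_\nu\theta+\kappa\big\{(2+\rho)\,n(\theta)+fe_i(X^i)\big\}=\mathcal{R}^0,\\[1mm]
-g^{\mu\nu}\partial_\mu\partial_\nu X^i+\kappa\big\{n(X^i)-\rho\,e_i(f\theta)+2fa^i\theta\big\}=\mathcal{R}^i,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{rem}
\begin{aligned}
\mathcal{R}^0&=O(d_1)\partial Z+O(d_2)Z+O(\kappa d_1)Z,\\
\mathcal{R}^i&=O(d_1)\partial Z+O(d_2)Z+O(\kappa d_1)X .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The function $f$ and the coordinate components of the frame are smooth functions of $(g,n)$. Hence the connection coefficients of the frame are $O(d_1)$, while their derivatives and the curvature are $O(d_2)$. The frame components of the first two terms of (\ref{CP}) are therefore
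$$g^{\mu\nu}\partial_\mu\partial_\nu(\theta,X)+O(d_1)\partial Z+O(d_2)Z .$$
Since $g(n,Z)=-f\theta$, the divergence in (\ref{CP}) is the vector field
$$\nabla_nZ+\nabla_Zn+(\dv n)Z+(\dv Z)n-\rho\operatorname{grad}(f\theta).$$
Now $\dv Z=e_0(\theta)+e_i(X^i)+O(d_1)Z$, and $\operatorname{grad}\phi=-e_0(\phi)e_0+e_i(\phi)e_i$ for a function $\phi$. So the $e_0$-component of this field is
$$(2+\rho)n(\theta)+fe_i(X^i)+O(d_1)Z .$$
For the $e_i$-component we use
$$g(\nabla_nZ,e_i)=n(X^i)+fa^i\theta+O(d_1)X,\qquad g(\nabla_Zn,e_i)=fa^i\theta+O(d_1)X .$$
The three other terms contribute $O(d_1)X$, $0$ and $-\rho e_i(f\theta)$, respectively.
\end{proof}

It is essential that the last term of $\mathcal{R}^i$ does not contain $\theta$. For the nonlinear problem we also need the normal projections of (\ref{Z4}), which are equations (7)--(8) of \cite{GCHM}. Let
$$\mathcal{H}=\mathrm{Scal}(\gamma)-|K|_\gamma^2+(\mathrm{tr}_\gamma K)^2,\qquad
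\mathcal{M}=\dv_\gamma K-d(\mathrm{tr}_\gamma K).$$

\begin{lem}\label{lemproj}
Let $(g,Z)$ solve (\ref{Z4}), with $\rho=0$ and $n$ the unit normal. Then
\begin{equation}\label{proj}
\begin{aligned}
n(\theta)&=\tfrac12\mathcal{H}-2\kappa\theta+e_i(X^i)+O(d_1)Z,\\
n(X^i)&=\mathcal{M}(e_i)+e_i(\theta)-\kappa X^i+O(d_1)Z .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
With $G$ the Einstein tensor, the trace reversal of (\ref{Z4}) is
$$G_{\mu\nu}+\nabla_\mu Z_\nu+\nabla_\nu Z_\mu-g_{\mu\nu}\dv Z=\kappa(n_\mu Z_\nu+n_\nu Z_\mu).$$
Evaluate it on $(n,n)$ and $(n,e_i)$. With the convention $K(e_i,e_j)=-g(\nabla_{e_i}n,e_j)$, the Gauss--Codazzi equations give $G(n,n)=\mathcal{H}/2$ and $G(n,e_i)=-\mathcal{M}(e_i)$, and (\ref{proj}) follows.
\end{proof}

\section{The pointwise estimates for the model system}\label{sec3}
Let $U=(u,v)\in\R\times\R^3$ be a function of $(\tau,y)\in\R\times\R^3$, and set
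$$\omega=(1,0,0),\qquad A^0=\mathrm{diag}(2,1,1,1),\qquad\mathcal{A}U=(\dv v,\ u\omega).$$
At the scales (\ref{scales}), system (\ref{frame}) with $\rho=0$ will be close to
\begin{equation}\label{model}
A^0U_\tau-\Delta U+\mathcal{A}U=0 .
\end{equation}
Denote the solution operator of (\ref{model}) by $\mathcal{G}(\tau)$. It is the Fourier multiplier $e^{\tau B(\xi)}$, where
$$B(\xi)=-\begin{pmatrix}|\xi|^2/2&i\xi^\top/2\\ \omega&|\xi|^2I_3\end{pmatrix}.$$
We have
$$2\det(s-B(\xi))=(s+|\xi|^2)^2\big[(2s+|\xi|^2)(s+|\xi|^2)-i\xi_1\big].$$
Thus the eigenvalues are $-|\xi|^2$ and
$$s_\pm(\xi)=\tfrac14\Big(-3|\xi|^2\pm\sqrt{|\xi|^4+8i\xi_1}\Big),$$
with the principal square root. Clearly $\re s_-\le0$. The function $\re s_+$ is continuous and tends to $-\infty$ as $|\xi|\to\infty$. For $q>0$ it satisfies $\re s_+(q\omega)\ge(2\sqrt q-3q^2)/4$, which is positive for small $q$. Therefore
$$\lambda:=\max_{\xi\in\R^3}\re s_+(\xi)>0 .$$
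Fix a point $\xi_*$ where the maximum is attained. Note that $\xi_*\ne0$. Fix also a nonzero smooth function $\chi\ge0$ supported in the unit ball, and define for $L\ge1$
\begin{equation}\label{packet}
\Psi_L(y)=L^{-3/2}\chi(y/L)\cos(\xi_*\cdot y),\quad u_L=-\tfrac12\Delta\Psi_L,\quad U_L=(u_L,\nabla u_L).
\end{equation}
These functions are supported in $\{|y|\le L\}$, and each of their $H^j$ and $C^j$ norms is bounded uniformly in $L$. The special form of $U_L$ will allow us to produce it from a conformal change of the metric.

\begin{prop}\label{propmodel}
There are constants $C,c_1>0$ such that
\begin{equation}\label{upper}
\|\mathcal{G}(\tau)U\|_{H^{-2}}\le Ce^{\lambda\tau}\|U\|_{H^{-2}}\qquad(\tau\ge0)
\end{equation}
and, for all sufficiently large $L$,
\begin{equation}\label{lower}
\|\mathcal{G}(L)U_L\|_{H^{-2}}\ge c_1e^{\lambda L}.
\end{equation}
\end{prop}

\begin{proof}
For (\ref{upper}) it suffices to prove $|e^{\tau B(\xi)}|\le Ce^{\lambda\tau}$.

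\underline{\textit{Case 1} ($|\xi|\ge2$)}
For $U=(u,v)\in\mathbb{C}^4$,
$$\re\big(B(\xi)U\cdot\bar U\big)\le-\tfrac12|\xi|^2|U|^2+\big(\tfrac12|\xi|+1\big)|u||v|\le0 .$$
Hence $|e^{\tau B(\xi)}|\le1$.

\underline{\textit{Case 2} ($|\xi|\le2$)}
By compactness we may work near a fixed $\xi_0$. If $\re s_+(\xi_0)<\lambda$, a fixed contour in $\{\re s<\lambda\}$ encloses the spectrum of $B(\xi)$ for $\xi$ near $\xi_0$, and Cauchy's formula gives the bound. If $\re s_+(\xi_0)=\lambda$, then $s_+$ is a simple eigenvalue near $\xi_0$, because the others have nonpositive real part. It depends smoothly on $\xi$, and so does its spectral projection $\Pi(\xi)$. The term $e^{\tau s_+}\Pi$ is bounded by $Ce^{\lambda\tau}$, and the rest is again a contour integral in $\{\re s<\lambda\}$.

We turn to (\ref{lower}). Consider the linear form
$$\ell_\xi(u,v)=(s_++|\xi|^2)u-\tfrac i2\,\xi\cdot v .$$
The relation $(2s_++|\xi|^2)(s_++|\xi|^2)=i\xi_1$ gives $\ell_\xi\circ B(\xi)=s_+\ell_\xi$. Since $\hat U_L=(1,i\xi)\hat u_L$, we obtain
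\begin{equation}\label{left}
\ell_\xi\big(e^{LB(\xi)}\hat U_L\big)=\tfrac12e^{Ls_+}\big(s_++\tfrac32|\xi|^2\big)|\xi|^2\,\hat\Psi_L(\xi).
\end{equation}
Let $|\xi-\xi_*|\le1/L$, with $L$ large. As $s_+$ is smooth near $\xi_*$, we have $\re s_+\ge\lambda-C/L$, and in particular $|s_++\frac32|\xi|^2|\ge\lambda/2$. Moreover,
$$\hat\Psi_L(\xi)=\tfrac12L^{3/2}\big\{\hat\chi(L(\xi-\xi_*))+\hat\chi(L(\xi+\xi_*))\big\},$$
where $\hat\chi(\zeta)=\int e^{-i\zeta\cdot y}\chi\,dy$. The first term in braces has real part at least $(\cos1)\int\chi$, and the second tends to zero as $L\to\infty$. So the modulus of (\ref{left}) is at least $cL^{3/2}e^{\lambda L}$ on a ball of volume $cL^{-3}$. Plancherel's theorem gives (\ref{lower}).
\end{proof}

\section{Localized weighted energy estimates}\label{sec4}
For $\ep>0$ set $\D_0=\ep\partial_\tau$ and $\D_j=\partial_{y_j}$. We consider operators of the form
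\begin{equation}\label{P}
PU=-(m^{\mu\nu}+h^{\mu\nu})\D_\mu\D_\nu U+A^0U_\tau+\mathcal{A}U+b^\mu\D_\mu U+bU .
\end{equation}
Here $h^{\mu\nu}=h^{\nu\mu}$ are smooth real scalar functions of $(\tau,y)$, and $b^\mu$, $b$ are smooth real $4\times4$ matrices.

\begin{defn}
The operator $P$ is $\eta$-admissible on a set if, on that set,
$$\ep+|h|+|\partial_\tau h|+|\nabla h|+\sum_\mu|b^\mu|+|b|\le\eta .$$
\end{defn}

We use the norms
$$\nn{U}_w^2=\|wU\|^2+\|w\D U\|^2,\qquad\nn{U}=\nn{U}_1,$$
where $w$ is one of the weights $1$ and $w_\pm=e^{\pm\langle y\rangle}$. All our instability results follow from the next proposition. No boundary condition is imposed in it.

\begin{prop}\label{propmain}
There are absolute constants $\Lambda\ge2$ and $c_0>0$, and for each $N\ge1$ there are $\nu_0>0$ and $L_0\ge1$, such that the following holds. Let $L\ge L_0$ and $\eta L\le\nu_0$, and let $P$ be $\eta$-admissible on $Q_L=[0,L]\times\{|y|\le3\Lambda L\}$. Let $U$ be a smooth solution of $PU=0$ on $Q_L$ such that
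\begin{equation}\label{init}
\begin{gathered}
\operatorname{supp}(U,U_\tau)(0)\subset\{|y|\le L\},\\
\nn{U(0)}\le N,\qquad\|U(0)-U_L\|\le\nu_0 .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{Theta}
\Theta:=\sup_{0\le\tau\le L}\|(U,\D U)(\tau)\|_{L^2(|y|\le3\Lambda L)}\ge c_0e^{\lambda L}.
\end{equation}
\end{prop}

The proof rests on two lemmas in the whole space. The second estimate of the first lemma controls a strong norm by a weak one, like the damping estimates for relaxation systems in \cite{MZ}.

\begin{lem}\label{lemenergy} (Energy estimates)
There are absolute constants $\eta_0,C,C_1>0$ with the following property. Let $P$ be $\eta$-admissible on $[0,L]\times\R^3$ with $\eta\le\eta_0$, and let $PU=F$, where $U$ is smooth and compactly supported in $y$. Then
\begin{equation}\label{Ea}
\nn{U(\tau)}_w^2\le Ce^{2C_1\tau}\Big(\nn{U(0)}_w^2+\int_0^\tau\|wF\|^2d\tau'\Big).
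\end{equation}
If $F=0$, then also
\begin{equation}\label{Eb}
\nn{U(\tau)}^2\le C\nn{U(0)}^2+C\int_0^\tau\|U\|_{H^{-2}}^2d\tau' .
\end{equation}
\end{lem}

\begin{proof}
Set
$$E_w=\frac12\int w^2\Big\{(1-h^{00})|\D_0U|^2+(\delta^{ij}+h^{ij})\partial_iU\cdot\partial_jU+|U|^2\Big\}dy .$$
For small $\eta$ we have $E_w\approx\nn{U}_w^2$. We multiply the equation by $w^2U_\tau$ and integrate, using $|\nabla w|\le w$. The mixed derivatives contribute
$$-2\ep\int w^2h^{0j}\partial_jU_\tau\cdot U_\tau\,dy=\ep\int\partial_j(w^2h^{0j})|U_\tau|^2dy,$$
which is at most $C\ep\eta\|wU_\tau\|^2$ in modulus. The other second-order terms give $E_w'$, up to errors bounded by $C\eta\nn{U}_w^2+C\nn{U}_w\|wU_\tau\|$. The terms containing $\mathcal{A}$, $b^\mu$ and $b$ obey the same bound. Since $A^0\ge I$, Young's inequality yields
\begin{equation}\label{E1}
E_w'+\tfrac12\|wU_\tau\|^2\le C_2\nn{U}_w^2+C\|wF\|^2,
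\end{equation}
and (\ref{Ea}) follows from Gronwall's inequality.

Now let $w=1$ and $F=0$, and set
$$I=\int\Big\{\tfrac12A^0U\cdot U+\ep(1-h^{00})\D_0U\cdot U\Big\}dy .$$
We multiply the equation by $U$ and integrate by parts once in $y$ in the terms containing $\partial_j\D_0U$ and $\partial_i\partial_jU$. This gives
$$I'+\|\nabla U\|^2\le\|\D_0U\|^2+\|\mathcal{A}U\|\|U\|+C\eta\nn{U}^2 .$$
As $\|\mathcal{A}U\|\|U\|\le\frac12\|\nabla U\|^2+C\|U\|^2$, we get for small $\eta$
\begin{equation}\label{E2}
I'+\tfrac14\nn{U}^2\le2\ep^2\|U_\tau\|^2+C\|U\|^2 .
\end{equation}
Let $C_3=4(C_2+1)$. If $\eta_0$ is small, then $2C_3\ep^2\le\frac12$ and $E_1+C_3I\approx\nn{U}^2$. By (\ref{E1}), (\ref{E2}) and Lemma \ref{lemA1},
$$(E_1+C_3I)'+\nn{U}^2\le C\|U\|^2\le\nn{U}^2+C\|U\|_{H^{-2}}^2 .$$
Integration in time gives (\ref{Eb}).
\end{proof}

The second lemma compares $U$ with the most unstable solution of (\ref{model}). The use of the maximal growth rate to control the error is a classical device in instability theory; see, for example, \cite{G,Me}.

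\begin{lem}\label{lemgrowth} (Growth in the whole space)
Let $P$ be $2\eta$-admissible on $[0,L]\times\R^3$, with $\eta L\le\nu_0$. Let $U$ be a smooth solution of $PU=0$, compactly supported in $y$, which satisfies (\ref{init}). If $\nu_0$ is small, depending on $N$, and $L$ is large, then
$$\|U(L)\|\ge\tfrac12c_1e^{\lambda L}.$$
\end{lem}

\begin{proof}
Introduce the time-weighted norm and the corrected unknown
$$\mathcal{E}=\sup_{0\le\tau\le L}e^{-\lambda\tau}\nn{U(\tau)},\qquad
V=U+\ep(1-h^{00})(A^0)^{-1}\D_0U .$$
Then $\|V-U\|\lesssim\eta\nn{U}$. The equation $PU=0$ becomes
$$A^0V_\tau-\Delta V+\mathcal{A}V=S,$$
where
\begin{align*}
S={}&(\Delta-\mathcal{A})(U-V)+2h^{0j}\partial_j\D_0U+h^{ij}\partial_i\partial_jU\\
&-\ep(\partial_\tau h^{00})\D_0U-b^\mu\D_\mu U-bU .
\end{align*}
Writing $h\,\partial_j\D U=\partial_j(h\D U)-(\partial_jh)\D U$, we find $\|S\|_{H^{-2}}\lesssim\eta\nn{U}$. We apply Duhamel's formula and (\ref{upper}) to $V$, and then return to $U$. Since $L\ge1$, the result is
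\begin{equation}\label{Duh}
\|U(\tau)-\mathcal{G}(\tau)U(0)\|_{H^{-2}}\le C\eta L\,e^{\lambda\tau}\mathcal{E}\qquad(0\le\tau\le L).
\end{equation}
In particular, $\|U(\tau)\|_{H^{-2}}\le Ce^{\lambda\tau}(N+\nu_0\mathcal{E})$. Insert this in (\ref{Eb}). Because $\lambda>0$, the time integration costs only a constant, and we obtain $\mathcal{E}\le C(N+\nu_0\mathcal{E})$. Thus $\mathcal{E}\le CN$ for small $\nu_0$. Finally, (\ref{Duh}), (\ref{init}) and Proposition \ref{propmodel} give
$$\|U(L)\|\ge\|U(L)\|_{H^{-2}}\ge(c_1-C\nu_0-CN\nu_0)e^{\lambda L},$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Put $\Lambda_1=C_1+1$ and $\Lambda=\Lambda_1+C_1+1$. For $j=1,2$, let $\zeta_j(y)$ be a cut-off function with values in $[0,1]$, equal to $1$ for $|y|\le j\Lambda L$ and supported in $\{|y|<(j+1)\Lambda L\}$. For large $L$ we may assume that its first and second derivatives are bounded by $1$.

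Let $P^\sharp$ be obtained from $P$ by multiplying $h$, $b^\mu$ and $b$ by $\zeta_2$. It is $2\eta$-admissible on $[0,L]\times\R^3$, and it is a linear wave operator with smooth coefficients. So the problem $P^\sharp U^\sharp=0$, with the same data as $U$, has a smooth solution compactly supported in $y$.

By (\ref{Ea}) with $w=w_+$ and the support condition in (\ref{init}),
$$\|U^\sharp(L)\|_{L^2(|y|\ge\Lambda_1L)}\le Ce^{-\Lambda_1L}e^{C_1L}e^LN=CN .$$
Together with Lemma \ref{lemgrowth}, this shows that for $L\ge L_0(N)$
\begin{equation}\label{inner}
\|U^\sharp(L)\|_{L^2(|y|\le\Lambda_1L)}\ge\tfrac14c_1e^{\lambda L}.
\end{equation}

Next, $Y=\zeta_1U-U^\sharp$ has zero data. Since $P^\sharp=P$ on the support of $\zeta_1$, it solves $P^\sharp Y=[P,\zeta_1]U$. The right side vanishes for $|y|\le\Lambda L$, and its $L^2$ norm is at most $C\Theta$. Hence (\ref{Ea}) with $w=w_-$ gives
\begin{equation}\label{outer}
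\|Y(L)\|_{L^2(|y|\le\Lambda_1L)}\le Ce^{\Lambda_1L}e^{C_1L}L^{1/2}e^{-\Lambda L}\Theta\le C\Theta .
\end{equation}
For $|y|\le\Lambda_1L$ we have $U^\sharp=U-Y$. Thus (\ref{inner}) and (\ref{outer}) imply (\ref{Theta}).
\end{proof}

\section{The proofs of the instability results}\label{sec5}
Throughout this section $\rho=0$. Given a point $x_*$ and a number $a_*>0$, put
\begin{equation}\label{scaling}
\begin{gathered}
k=(2\kappa^2a_*)^{1/3},\qquad\ep=k/\kappa,\qquad\tau=k^2t/\kappa,\qquad y=k(x-x_*),\\
U=(u,v)=(\theta,\ \ep^{-1}X).
\end{gathered}
\end{equation}
Then $\partial/\partial x^\mu=k\D_\mu$, and $Q_L$ corresponds to the cylinder
$$\mathcal{C}=\{0\le t\le\kappa L/k^2,\ \ |x-x_*|\le3\Lambda L/k\}.$$
Define
\begin{equation}\label{etastar}
\eta_*=\sup_{\mathcal{C}}\Big(\ep+|g-m|+\frac{|n-\partial_t|}{\ep}+\frac{|a-a_*\omega|}{a_*}
+\frac{\kappa d_1}{k^2}+\frac{\kappa d_2}{k^3}\Big).
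\end{equation}

\begin{lem}\label{lemscale} (Rescaling)
For each $N\ge1$ there is $\nu_1>0$ with the following property. Let $L\ge L_0$ and $\eta_*L\le\nu_1$. Let $Z$ be a smooth solution of (\ref{CP}) on $\mathcal{C}$ such that $\delta^{-1}U$ satisfies (\ref{init}) for some $\delta>0$. Then
\begin{equation}\label{phys}
\sup_{0\le t\le\kappa L/k^2}\|(Z,\partial Z)(t)\|_{L^2(|x-x_*|\le3\Lambda L/k)}
\gtrsim\ep k^{-3/2}\min\{1,k\}\,\delta e^{\lambda L}.
\end{equation}
\end{lem}

\begin{proof}
Divide the first equation of (\ref{frame}) by $k^2$, and the second by $k^2\ep=k^3/\kappa$. We check that the result is $PU=0$ with $P$ a $C\eta_*$-admissible operator.

The second-order part is that of (\ref{P}), with $h^{\mu\nu}=g^{\mu\nu}-m^{\mu\nu}$. We have $|h|\lesssim\eta_*$, $|\partial_\tau h|\lesssim\kappa d_1/k^2$, and $|\nabla_yh|\lesssim d_1/k=\ep\kappa d_1/k^2$. The terms in braces in (\ref{frame}) are transformed according to
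$$\frac{\kappa}{k^2}\,n=\partial_\tau+\frac{n^\mu-\delta_0^\mu}{\ep}\D_\mu,\qquad
\frac{\kappa}{k^2}fe_i(X^i)=fe_i^\mu\D_\mu v^i,\qquad
\frac{2\kappa^2}{k^3}fa^i\theta=\frac{fa^i}{a_*}u .$$
Since $|f-1|+|e_i-\partial_i|\lesssim|g-m|+|n-\partial_t|$, they give $A^0U_\tau+\mathcal{A}U$ up to $O(\eta_*)\D U+O(\eta_*)U$. By (\ref{rem}), $\ep\le1$ and $X=\ep v$, both $k^{-2}\mathcal{R}^0$ and $\kappa k^{-3}\mathcal{R}^i$ are of the form
$$O\Big(\frac{\kappa d_1}{k^2}\Big)\D U+O\Big(\frac{\kappa d_1}{k^2}+\frac{\kappa d_2}{k^3}\Big)U .$$
Hence Proposition \ref{propmain} applies to $\delta^{-1}U$ if $\nu_1$ is small. To obtain (\ref{phys}), use $dy=k^3dx$ and $|(U,\D U)|\le\ep^{-1}\max\{1,k^{-1}\}|(Z,\partial Z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{AF}) and stationarity,
\begin{equation}\label{acc}
a^i=\Gamma^i_{00}+O(|x|^{-3})=-\tfrac12\partial_ig_{00}+O(|x|^{-3})=\frac{Mx^i}{|x|^3}+O(|x|^{-3}).
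\end{equation}
With a constant $\nu\in(0,1]$ to be fixed, we choose
\begin{equation}\label{choice}
x_*=x_R,\qquad a_*=|M|R^{-2},\qquad L=\nu R^{1/6},\qquad\delta=e^{-\lambda L/2}.
\end{equation}
Implicit constants may now depend on $\kappa$ and on the background, but not on $\nu$, and $R$ is large depending on $\nu$. We have $k\approx\ep\approx R^{-2/3}$. The height of $\mathcal{C}$ is of order $\nu R^{3/2}$ and its radius is of order $\nu R^{5/6}$, so $\mathcal{C}\subset\mathcal{Q}_R$ for small $\nu$. On $\mathcal{C}$, (\ref{AF}) and (\ref{acc}) give
\begin{equation}\label{bounds}
\begin{gathered}
|g-m|+|n-\partial_t|\lesssim R^{-1},\qquad d_1\lesssim R^{-2},\qquad d_2\lesssim R^{-3},\\
|a-a_*\omega|\lesssim R^{-3}(1+L/k).
\end{gathered}
\end{equation}
The six terms in (\ref{etastar}) are therefore bounded by constant multiples of
$$R^{-2/3},\quad R^{-1},\quad R^{-1/3},\quad LR^{-1/3},\quad R^{-2/3},\quad R^{-1}.$$
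Consequently
\begin{equation}\label{small}
\eta_*L\lesssim L^2R^{-1/3}=\nu^2 .
\end{equation}

Take the data $U(0)=\delta U_L$, $U_\tau(0)=0$. Then $\delta^{-1}U$ satisfies (\ref{init}) with an absolute constant $N$. Fix $\nu$ so small that Lemma \ref{lemscale} applies. The right side of (\ref{phys}) is at least $R^{-C}e^{\lambda L/2}$, while the $C^j$ norm of the data is at most $C_je^{-\lambda L/2}$. This proves (i) with $c=\lambda\nu/3$.

For (ii), consider the seminorms
$$q_{t,R}=e^{-ct^{1/9}}\|(Z,\partial Z)(t)\|_{L^2(B_R)}\qquad(t\ge0,\ R\ge4R_0)$$
as functions of the data. They are continuous on $\mathcal{S}_0$, by the well-posedness of linear wave equations on globally hyperbolic spacetimes. The data in (i) tend to zero in $\mathcal{S}_0$ as $R\to\infty$. For these data $\sup_tq_{t,R}\ge1$, because $t\le R^{3/2}$ implies $t^{1/9}\le R^{1/6}$. So the family is not equicontinuous. By Lemma \ref{lemA3}, $\sup_{t,R}q_{t,R}=\infty$ for a residual set of data.

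For fixed data and $0\le t\le T$, however, $q_{t,R}$ is bounded uniformly in $R$. For large $R$ this follows from the usual energy estimate in backward cones, which stay in $\{|x|>R_0\}$. For bounded $R$ it follows from the smoothness of $Z$. Hence the supremum is infinite only through $t\to\infty$, which gives (\ref{generic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use (\ref{scaling}) and (\ref{choice}) again. Let $(\bar\alpha,\bar\beta,\bar\gamma,\bar K)$ be the data of $\bar g$. We leave the lapse, the shift and $K$ unchanged, and set
\begin{equation}\label{nldata}
\begin{gathered}
\gamma=(1+\phi)\bar\gamma,\qquad\phi=\delta\kappa k^{-2}\Psi_L(y),\\
\theta=\delta u_L(y),\qquad X^i=\kappa^{-1}e_i(\theta).
\end{gathered}
\end{equation}
Since $n$ is the unit normal, the $e_i$ are tangent to the slices and are determined by $\gamma$. These data have the required support and size, with $c=\lambda\nu/3$.

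Let $(g,Z)$ be a smooth solution on $\mathcal{Q}_R$ for which (\ref{leave}) fails. The unit normal is a smooth function of $g$, and its acceleration is linear in $\partial g$ with coefficients smooth in $g$. So the accelerations for $g$ and $\bar g$ differ by $O(R^{-3})$, and (\ref{bounds}) and (\ref{small}) hold for $g$, with constants independent of the solution. The field $Z$ solves (\ref{CP}) for the metric $g$. It remains to verify (\ref{init}) for $\delta^{-1}U$, with $N$ independent of $\nu$ and $R$.

All norms in the rest of the proof are taken at $t=0$ in the variable $y$. We have $u=\delta u_L$ and $v^i=k^{-1}e_i(\theta)=\delta e_i^j\partial_{y_j}u_L$. By (\ref{bounds}),
\begin{equation}\label{close}
\|\delta^{-1}U(0)-U_L\|_{H^1}\lesssim R^{-1}.
\end{equation}

Next we estimate the time derivatives. The pair $(\bar\gamma,\bar K)$ satisfies the constraints, and $|\bar K|+R|\partial\bar K|\lesssim R^{-2}$ on $B_R$. Lemma \ref{lemA4} and the definition of $\mathcal{M}$ give
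\begin{align*}
|\mathcal{H}+2\Delta_x\phi|&\lesssim(R^{-1}+|\phi|)|\nabla_x^2\phi|+(R^{-2}+|\nabla_x\phi|)|\nabla_x\phi|+R^{-3}|\phi|,\\
|\mathcal{M}|&\lesssim R^{-2}|\nabla_x\phi|+R^{-3}|\phi| .
\end{align*}
The $L^2$ and $L^\infty$ norms of $\nabla_x^j\phi$ are $O(\delta k^{j-2})$, and $\delta$ is smaller than any power of $1/R$. By (\ref{packet}) and (\ref{nldata}), $-\Delta_x\phi=2\kappa\theta$. Thus
$$\|\tfrac12\mathcal{H}-2\kappa\theta\|\lesssim\delta R^{-1},\qquad\|\mathcal{M}\|\lesssim\delta R^{-4/3}.$$
We also have $e_i(\theta)-\kappa X^i=0$, $\|e_i(X^i)\|\lesssim\delta R^{-4/3}$ and $\|d_1Z\|\lesssim\delta R^{-2}$. Lemma \ref{lemproj} now yields
$$\|n(\theta)\|\lesssim\delta R^{-1},\qquad\|n(X)\|\lesssim\delta R^{-4/3}.$$
Since $\partial_t=\alpha n+\beta^j\partial_j$ and $\beta=O(R^{-1})$, the same bounds hold for $\partial_t\theta$ and $\partial_tX$. Therefore
\begin{equation}\label{timeder}
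\|\D_0u\|=k^{-1}\|\partial_t\theta\|\lesssim\delta R^{-1/3},\qquad
\|\D_0v\|=(k\ep)^{-1}\|\partial_tX\|\lesssim\delta .
\end{equation}
For $|y|>L$, the initial values of $Z$, $\mathcal{H}$ and $\mathcal{M}$ vanish, and so does that of $\partial_tZ$, by (\ref{proj}).

By (\ref{close}) and (\ref{timeder}), condition (\ref{init}) holds for large $R$, with $N$ depending only on $\kappa$ and $\bar g$. We fix $\nu$ so that (\ref{small}) gives $\eta_*L\le\nu_1(N)$. Lemma \ref{lemscale} then implies (\ref{grow}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The data in (\ref{nldata}) determine $g$ and $\partial_t\gamma$ at $t=0$. Equation (\ref{GH}) can be solved algebraically for $\partial_t\alpha$ and $\partial_t\beta$ (see \cite[Sect.~IV]{GCHM}). We choose them so that $Z$ has the initial value in (\ref{nldata}). The resulting perturbation of $(\bar g,\partial_t\bar g)$ has the required support and size. Suppose that the solution is smooth on $\mathcal{Q}_R$ and that (\ref{leave}) fails. Then (\ref{GH}) gives $|Z|+|\partial Z|\lesssim R^{-3}$ on $\mathcal{Q}_R$. So (\ref{grow}) fails too, contrary to Theorem \ref{thm2}.
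\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Rotate the spatial coordinates so that $a(p)=a_*\omega$ with $a_*>0$. Take $x_*=0$, $L=\nu\kappa^{1/6}$ and $\delta=e^{-\lambda L/2}$. Implicit constants are now independent of $\kappa$ and $\nu$. We have $k\approx\kappa^{2/3}$ and $\ep\approx\kappa^{-1/3}$. The height of $\mathcal{C}$ is of order $L\kappa^{-1/3}=\nu\kappa^{-1/6}$, and its radius is of order $\nu\kappa^{-1/2}$. On $\mathcal{C}$ we have $n=\partial_t$ and
$$|g-m|+|a-a_*\omega|\lesssim L\kappa^{-1/3},\qquad
\frac{\kappa d_1}{k^2}\lesssim\kappa^{-1/3},\qquad\frac{\kappa d_2}{k^3}\lesssim\kappa^{-1}.$$
Hence $\eta_*L\lesssim L^2\kappa^{-1/3}=\nu^2$. The principal part of (\ref{CP}) does not depend on $\kappa$. So the solution with data $U(0)=\delta U_L$, $U_\tau(0)=0$ exists in a fixed neighbourhood of $p$, which contains $\mathcal{C}$ for large $\kappa$. For small $\nu$, Lemma \ref{lemscale} bounds the left side of (\ref{growk}) from below by $\kappa^{-C}e^{\lambda L/2}$. The $C^j$ norm of the data is at most $C_jk^je^{-\lambda L/2}$. The theorem follows with $c=\lambda\nu/3$.
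\end{proof}

\section{The energy estimates for $-1<\rho<0$}\label{sec6}
For $\rho<0$ the first-order part of (\ref{flat}) is symmetrizable, and its nonzero speeds are $\pm(-\rho/(2+\rho))^{1/2}$. They are slower than light exactly when $\rho>-1$. This is the subcharacteristic condition of relaxation theory \cite{L}, and we use the multiplier which is customary in that setting.

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\sigma=-\rho\in(0,1)$ and $W=(W^0,W^i)=(\sqrt\sigma\,\theta,X^i)$. Let $A^0_\sigma=\mathrm{diag}(2-\sigma,1,1,1)$, and define symmetric matrices $A^i$ by
$$A^iW\cdot\tilde W=W^0\tilde W^i+W^i\tilde W^0 .$$
As $f=1$, Lemma \ref{lemframe} gives
$$e_0e_0W-e_ie_iW+\kappa\big(A_\sigma^0e_0W+\sqrt\sigma A^ie_iW\big)=O(d_1)\partial W+O(d_2+\kappa d_1)W .$$
We multiply by $e_0W+\frac\kappa2W$. The commutators and the divergences of the frame fields are $O(d_1)$, so that
\begin{equation}\label{current}
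\big|\dv(J^0e_0+J^ie_i)+\kappa q\big|\lesssim r,
\end{equation}
where
\begin{align*}
J^0&=\tfrac12\sum_\mu|e_\mu W|^2+\tfrac\kappa2W\cdot e_0W+\tfrac{\kappa^2}4A_\sigma^0W\cdot W,\\
J^i&=-e_iW\cdot\big(e_0W+\tfrac\kappa2W\big)+\tfrac{\kappa^2}4\sqrt\sigma A^iW\cdot W,\\
q&=\big(A_\sigma^0-\tfrac12\big)e_0W\cdot e_0W+\tfrac12\sum_i|e_iW|^2+\sqrt\sigma A^ie_iW\cdot e_0W,\\
r&=d_1|\partial W|^2+(d_2+\kappa d_1)|W|\big(|\partial W|+\kappa|W|\big).
\end{align*}
Since $A_\sigma^0\ge I$, we have $J^0\approx|\partial W|^2+\kappa^2|W|^2$ uniformly in $\kappa$. Young's inequality gives
$$q\ge\frac{1-\sqrt\sigma}2\sum_\mu|e_\mu W|^2
+\frac{\sqrt\sigma}2\Big\{\sum_{i,j}(e_iW^j)^2-(e_iW^i)^2\Big\}.$$
The expression in braces is at least $(e_iW^j)(e_jW^i)-(e_iW^i)^2$. The fields $e_i$ are tangent to the slices, so two integrations by parts show that
$$\Big|\int\big\{(e_iW^j)(e_jW^i)-(e_iW^i)^2\big\}\,\alpha\,d\mathrm{vol}_\gamma\Big|
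\lesssim\int d_1|W||\partial W|\,dx .$$
Let $E(t)=\int J^0d\mathrm{vol}_\gamma\approx\mathcal{N}_\kappa(t)$. Applying the divergence theorem to (\ref{current}), we obtain
\begin{equation}\label{Lyap}
E'+c\kappa\|\partial W\|^2\le C\int r\,dx,
\end{equation}
with $c$ and $C$ independent of $\kappa$.

If $\kappa\ge1$ and $d_1$, $d_2$ are bounded, then $\int r\,dx\lesssim E$. This proves (i).

In case (ii), let the constants depend on $\kappa$. Hardy's inequality (Lemma \ref{lemA2}) gives $\int r\,dx\le C\delta_0\|\partial W\|^2$. For small $\delta_0$ this term is absorbed by the left side of (\ref{Lyap}), and the first assertion follows. Finally, let $\tilde E=\frac12\int\sum_\mu|e_\mu W|^2d\mathrm{vol}_\gamma$. Using the multiplier $e_0W$ alone, and Hardy's inequality again, we get $\tilde E'\le C\tilde E$. Hence $\tilde E(t)\le C\int_{t-1}^t\tilde E\,dt'$ for $t\ge1$. The right side tends to zero because $\tilde E$ is integrable on $(0,\infty)$.
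\end{proof}

\section{Appendix}
We state here the classical facts used above. The first one follows from H\"older's inequality in Fourier variables and Young's inequality.

\begin{lem}\label{lemA1}
For $U\in H^1(\R^3)$ one has $\|U\|\le\|U\|_{H^1}^{2/3}\|U\|_{H^{-2}}^{1/3}$. In particular, for every $\vartheta>0$,
$$\|U\|^2\le\vartheta\|U\|_{H^1}^2+C_\vartheta\|U\|_{H^{-2}}^2 .$$
\end{lem}

\begin{lem}[Hardy]\label{lemA2}
For $W\in H^1(\R^3)$ one has $\||x|^{-1}W\|\le2\|\nabla W\|$.
\end{lem}

\begin{lem}[Banach--Steinhaus]\label{lemA3}
If a family of continuous seminorms on a Fr\'echet space is not equicontinuous, then its pointwise supremum is infinite on a residual set.
\end{lem}

\begin{lem}\label{lemA4}
Let $\bar\gamma$ be a Riemannian metric in dimension three, and let $\gamma=(1+\phi)\bar\gamma$ with $\phi>-1$. Then
$$\mathrm{Scal}(\gamma)=\frac{\mathrm{Scal}(\bar\gamma)}{1+\phi}
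-\frac{2\Delta_{\bar\gamma}\phi}{(1+\phi)^2}+\frac{3|d\phi|_{\bar\gamma}^2}{2(1+\phi)^3}.$$
\end{lem}

\end{document}
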